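# Existence and kinetic law of fast transition fronts in nonlinear chains with non-degenerate on-site potentials

Claude

*Autonomous unpublished manuscript*

We study supersonic fronts in chains with a bi-stable non-degenerate on-site potential and stiff nonlinear coupling. So far these fronts have been described by a single-particle model with fitted coefficients. We prove that they exist as exact travelling waves of the full chain, at rest ahead and converging exponentially to a periodic wave behind. The core of the front is a solitary wave of the chain without substrate. Its total displacement must be a zero of the on-site potential, and this kinetic law holds with an error inversely proportional to the coupling stiffness. To obtain it, we prove that compressive solitary waves are unique and non-degenerate at every supersonic velocity at which they exist, for every smooth force with positive stiffness in compression. For quartic coupling, the fitted coefficient is replaced by a constant with convergent two-sided bounds. For Lennard-Jones coupling, we find the exponent and prefactor of the velocity divergence. Pre-load and weak damping are also covered.

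Keywords: transition fronts, kinetic relation, solitary waves, Frenkel-Kontorova model, total positivity.

## 1. Introduction

A front that switches a lattice from a metastable state to a stable one releases energy at every site. In a conservative lattice this energy goes into an oscillatory tail, and the balance selects the velocity. For linear coupling and a bi-parabolic on-site potential, the resulting kinetic relation can be found exactly [3, 4].

Shiroky and Gendelman [1, 2] showed numerically that nonlinear coupling produces a different regime, with a narrow, far supersonic front and a long-wave tail. They modelled the front by one particle moving between neighbours fixed at $0$ and $\Delta$, where $\Delta$ is the zero of the on-site potential beyond the stable well. This model identifies the right parameter, but its error is uncontrolled. For quartic coupling the predicted velocity has to be multiplied by a fitted factor $\gamma_1\approx1.33$. The existence of a steady front is assumed, although non-steady propagation also occurs in bi-stable chains [5]. Existence theorems for fronts in Fermi-Pasta-Ulam (FPU) chains [6, 7] concern chains without substrate. The picture of a supersonic kink as an acoustic solitary wave fitted to the substrate comes from the theory of crowdions [8], where the wells have equal depth.

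To turn this picture into a theorem, one must control solitary waves of finite amplitude. Their existence is classical [9, 10]. To our knowledge, apart from explicitly solvable chains, uniqueness has been established only near the sound velocity [11], locally in a high-energy limit [12], and for bilinear forces [13]. We remove these restrictions by combining total positivity with a sliding argument. Total positivity is a classical spectral tool [14], used for solitary waves of continuum equations by Albert and co-workers [15].

Section 2 gives the general results and applies them to FPU and Lennard-Jones (LJ) couplings. Section 3 treats pre-load, and Section 4 treats damping. The longer proofs are in the Appendices.

## 2. Conservative chains

### 2.1 General coupling

Consider the chain

$$\ddot\varphi_n+\xi\dot\varphi_n=U_1'(\varphi_{n+1}-\varphi_n)-U_1'(\varphi_n-\varphi_{n-1})-U_2'(\varphi_n),\qquad n\in\mathbb Z .\tag{1}$$

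The dominance of the coupling is expressed by a small parameter $\varepsilon$:

$$-U_1'(-r)=\varepsilon^{-2}f_\varepsilon(r),\qquad f_\varepsilon=f+\varepsilon^2f_1,\qquad \xi=\varepsilon\nu .$$

Here $r$ is the compression of a bond. Until Section 4 we take $\nu=0$. We make two assumptions.

**(F)** The functions $f,f_1$ are $C^2$ on an open interval containing $[0,r^*)$, where $r^*\le\infty$. They vanish at $0$, and $f'>0$ on $(0,r^*)$. We write $c_0^2=f'(0)\ge0$ and $F(r)=\int_0^rf$.

**(U)** The potential $U_2$ is continuous and $U_2(0)=0$. The force $g=U_2'$ equals $g_1+j\mathbf 1_{\{\varphi>b\}}$, where $j$ is a constant, $g_1$ is locally Lipschitz and $g_1(0)=0$. For some $0<b<\varphi^*<b'$ we have $U_2(b)>0$, $U_2(\varphi^*)=-Q<0$ and $U_2(b')>0$. Moreover, $g<0$ on $(b,\varphi^*)$ and $g>0$ on $(\varphi^*,b']$.

Assumption (U) admits both smooth and bi-parabolic potentials. It gives exactly two zeros of $U_2$ in $(b,b')$, denoted $\Delta_-<\varphi^*<\Delta$.

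A travelling wave $\varphi_n=u(s)$, with $s=Vt-n$ and $V=c/\varepsilon$, satisfies

$$c^2u''=f_\varepsilon\big(u(s+1)-u(s)\big)-f_\varepsilon\big(u(s)-u(s-1)\big)-\varepsilon^2\big(g(u)+\nu cu'\big).\tag{2}$$

If $j\neq0$, we require $u'$ to be Lipschitz and (2) to hold almost everywhere.

Let $(Ay)(s)=\int_{s-1/2}^{s+1/2}y$. Then $A^2$ is convolution with $\Lambda(s)=(1-|s|)_+$, and we denote this operator by $\Lambda$ too. A *solitary wave* of speed $c>c_0$ is a continuous function $R\not\equiv0$ with

$$c^2R=\Lambda f(R),\qquad 0\le R<r^*,\qquad R(\pm\infty)=0 .\tag{3}$$

**Theorem 1.** *Assume (F). For each $c>c_0$ there is at most one solitary wave, up to translation. Once centred, it is even, positive, decreasing for $s>0$ and exponentially decaying; call it $R_c$. Every bounded solution of $c^2v=\Lambda(f'(R_c)v)$ is a multiple of $R_c'$. The set $\mathcal C$ of speeds at which the wave exists is open, and $R_c$ is locally a $C^1$ function of $c$ in an exponentially weighted norm.*

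The proof is in Appendix A. Define

$$w_c=c^{-2}Af(R_c),\qquad u_c(s)=\int_{-\infty}^sw_c,\qquad D(c)=u_c(\infty)=\int R_c .$$

Then $Aw_c=R_c$, and $u_c$ solves (2) with $\varepsilon=0$. The wave shifts every particle by $D(c)$, a function determined by the coupling alone.

**Theorem 2.** *Assume (F), (U) and $\nu=0$. Let $I=[c_-,c_+]\subset\mathcal C$, with $b<D<b'$ on $I$, and put $M(c)=U_2(D(c))$. There are $\eta,C,\delta_0>0$ such that the following holds for all small $\varepsilon$.*

*(a) If $M(c_-)M(c_+)<0$, then (2) has a solution $u$ with a speed $c\in I$ such that*

$$|M(c)|\le C\varepsilon^2,\qquad |u-u_c|+|u'-w_c|\le C\varepsilon^2e^{\eta s}\quad(s\in\mathbb R).\tag{4}$$

*This solution crosses the barrier $b$ once and then remains in $(b,b')$.*

*(b) As $s\to+\infty$, this solution converges exponentially to a periodic solution of (2). The latter has minimum $\Delta_-+O(\varepsilon)$, maximum $\Delta+O(\varepsilon)$ and wavelength*

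$$\ell=\frac{\sqrt{2(c^2-c_0^2)}}{\varepsilon}\int_{\Delta_-}^{\Delta}\frac{d\varphi}{\sqrt{-U_2(\varphi)}}+O(1).\tag{5}$$

*(c) Conversely, $|M(c)|\le C\varepsilon^2$ for every solution of (2) with $c\in I$, $u(-\infty)=0$, $|u|\le b'$ and $|u'-w_c|\le\delta_0\min(1,e^{\eta s})$.*

The proof is in Appendix B. On the branch considered in [1], the kinetic law is therefore

$$\boxed{D(\varepsilon V)=\Delta+O(\varepsilon^2).}\tag{6}$$

To this accuracy the substrate enters only through $\Delta$, as proposed in [1]. If $D$ also crosses the level $\Delta_-$, the theorem gives a second front, with $\Delta_-$ in place of $\Delta$.

For the Toda force $f=e^r-1$, the solitary waves are explicit [16]:

$$R=\ln(1+\sinh^2k\,\operatorname{sech}^2ks),\qquad c=\frac{\sinh k}{k},\qquad D=2k .\tag{7}$$

Hence, for every potential satisfying (U), there is a front with

$$V=\frac1\varepsilon\,\frac{\sinh(\Delta/2)}{\Delta/2}+O(\varepsilon).\tag{8}$$

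Formula (5) can be compared with a published example. For a parabolic well of frequency $\omega_0$ and unit sound velocity, its leading term is $2\pi\sqrt{V^2-1}/\omega_0$. With $V=3.02$ and $\omega_0=0.5$, as in Figure 2 of [1], this gives $35.8$. The period reported there is about 36 particles.

### 2.2 FPU coupling

Let $U_1=r^2/2+\alpha r^3/3+\beta r^4/4$, with $\alpha$ fixed. Then $\varepsilon=\beta^{-1/2}$, $f=r^3$ and $f_1=r-\alpha r^2$. A solitary wave is constructed in Appendix C. By homogeneity and Theorem 1, $\mathcal C=(0,\infty)$ and $R_c=cR_1$. Thus $D(c)=c/\kappa$, where $\kappa=1/\int R_1$ is an absolute constant. Theorem 2 gives the following result.

**Corollary 3.** *For every potential satisfying (U), every $\alpha$ and all sufficiently large $\beta$, the chain has fronts with velocities*

$$V=\kappa\Delta\sqrt\beta+O(\beta^{-1/2})\qquad\text{and}\qquad V=\kappa\Delta_-\sqrt\beta+O(\beta^{-1/2}).\tag{9}$$

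Appendix C encloses $\kappa$ between two explicit monotone sequences that converge to it. Their first terms give

$$0.5<\kappa<0.611 .\tag{10}$$

The single-particle model has the coefficient $1/(\sqrt2\,\mathrm K(\sqrt2/4))\approx0.4355$, so it is not asymptotically exact. The exact correction factor is $\sqrt2\,\mathrm K(\sqrt2/4)\,\kappa$, for every substrate. The fitted value $\gamma_1\approx1.33$ corresponds to $\kappa\approx0.579$, which lies inside (10).

### 2.3 Lennard-Jones coupling

Let $U_1=\varepsilon^{-2}[\sigma^{12}(r+r^*)^{-12}-\sigma^6(r+r^*)^{-6}]$, with $r^*=2^{1/6}\sigma$. Then

$$F(r)=\tfrac14\big[(1-r/r^*)^{-6}-1\big]^2 .$$

The Taylor coefficients of $F$ are positive from the quadratic term on. Hence $f''$ is positive and increasing on $[0,r^*)$.

**Proposition 4.** *The wave $R_c$ exists for every $c>c_0$. Let $R_0=R_c(0)$ and $F_0=F(R_0)$. As $c\to\infty$, we have $D\to r^*$ and*

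$$c=\frac{2\sqrt{F_0}}{D}\big(1+O(c^{-2})\big),\qquad D=\int_0^{R_0}\frac{dr}{\sqrt{1-F(r)/F_0}}+O(c^{-2}).\tag{11}$$

*Consequently $D<r^*$ for large $c$, and*

$$c\sim\frac1{r^*}\left(\frac{C_*r^*}{r^*-D}\right)^6,\qquad C_*=\frac{\sqrt\pi\,\Gamma(11/12)}{\Gamma(5/12)}\approx0.879 .\tag{12}$$

*Proof. Existence.* We use the following theorem of Smets and Willem [10]. Suppose that $F=c_0^2r^2/2+G$ with $G\in C^1(\mathbb R)$, $G(0)=0$, $G'(r)=o(r)$ at $0$ and $\sup_{r>0}G>0$. Suppose also that $0\le\vartheta G\le rG'$ for $r\ge0$, with some $\vartheta>2$. Then, for each $c>c_0$, equation (2) with $\varepsilon=0$ has a non-constant non-decreasing solution with $w=u'\in L^2$.

Choose $r_1\in(0,r^*)$ with $F(r_1)>4c^2r_1^2$, and continue $f$ beyond $r_1$ with constant $f''$. The theorem applies with $\vartheta=3$, and $R=Aw$ solves (3) for the continued force. The kernel of $A$ is at most $2\Lambda$, so $w\le2R$. The energy (B5) vanishes identically for this wave, whence

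$$F(R(s+\tfrac12))\le c^2w(s)\max w\le4c^2(\max R)^2 .$$

Since $F/r^2$ increases, $\max R<r_1$. Thus $R$ solves the original problem.

*Concentration.* Put $h=f(R)/c^2$, so that $R=\Lambda h$ and $\int h=D$. The inequality $c^2R_0\le f(R_0)$ gives $R_0\to r^*$.

Fix $l>0$. Appendix A shows that $c^2$ is the second eigenvalue of $\sqrt m\,\Lambda\sqrt m$, where $m=f'(R)$. Apply the min-max principle to the functions $y/\sqrt m$, with $y$ in a fixed two-dimensional space of functions supported in $[-l,l]$. This gives $f'(R(l))\le C_lc^2$.

The ratio $f/r$ increases, and $f/(rf')\to0$ as $r\to r^*$. It follows that $h/R\to0$ uniformly on $|s|\ge l$. Hence $h/D$ tends to the Dirac mass, $R/D\to\Lambda$ uniformly, and $D\to r^*$. In particular, $h\le Cc^{-2}R$ on $|s|\ge1/2$.

*Quadrature.* The last bound and the evenness of $h$ give

$$R(\tfrac12)=\tfrac D2+O(c^{-2}),\qquad R'(\tfrac12)=-D+O(c^{-2}),\qquad R''=-2h+O(c^{-2})\ \text{ on }[0,\tfrac12].$$

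Multiply the last relation by $2R'$ and integrate:

$$R'^2=4c^{-2}(F_0-F(R))+O\big(c^{-2}(R_0-R)\big).$$

At $s=1/2$ this is the first formula in (11). By convexity, $F_0-F(R)\ge F_0(R_0-R)/R_0$. Therefore

$$R'^2=D^2(1-F(R)/F_0)(1+O(c^{-2})).$$

Separate variables on $[0,1/2]$ and use $F/F_0=O(c^{-2})$ on $[0,R(1/2)]$. This gives the second formula.

Finally, set $d=r^*-R_0$ and $r^*-r=yd$. Since $(r^*-r)f/F\to12$, the ratio $F/F_0$ tends to $y^{-12}$, and it is at most $y^{-11}$ for $r$ in a fixed neighbourhood of $r^*$. Outside that neighbourhood it is $O(c^{-2})=O(d^{12})$. By dominated convergence,

$$\frac{r^*-D}{d}\to1-\int_1^\infty\big[(1-y^{-12})^{-1/2}-1\big]dy=C_* .$$

Together with $2\sqrt{F_0}\sim(r^*/d)^6$, this proves (12). ∎

High-energy asymptotics of this type were developed for chains without substrate in [17]. Formulas (11) describe a collision of two free particles, which is thus the correct reduced model of the LJ core.

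By continuity, $D$ crosses every level $\Delta<r^*$ that is close enough to $r^*$. Theorem 2 then gives a front. If first $\varepsilon\to0$ and then $\Delta\to r^*$, its scaled velocity $\varepsilon V$ obeys (12) with $D=\Delta$.

In the same limit, the quadrature (19) of [1] behaves as $\sqrt{2F(\Delta)}/\Delta$. The true value is $\sqrt2\,C_*^6\approx0.654$ times this. The exponent $13/2$ in the further approximation (21) of [1] must be replaced by $6$. The single-particle model thus overestimates the LJ velocity and underestimates the quartic one, so no universal factor can correct it.

## 3. Fronts in the pre-loaded chain

As in [1], let the on-site wells follow a uniform pre-extension $\delta$ of the bonds. The force $f$ is then replaced by $f(r-\delta)-f(-\delta)$, and likewise for $f_1$. For a pre-compression $-r^*<\delta\le0$, assumption (F) holds with $r^*+\delta$ in place of $r^*$. Theorems 1 and 2 therefore apply.

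For Toda coupling, either sign of $\delta$ is allowed, because the force is simply multiplied by $e^{-\delta}$. The leading term of (8) is multiplied by $e^{-\delta/2}$.

For LJ coupling, the proof of Proposition 4 uses only the positivity and monotonicity of $f''$ and the form of the singularity. Under pre-compression, the same iterated limit gives

$$\varepsilon V\sim\frac1{r^*+\delta}\left(\frac{C_*r^*}{r^*+\delta-\Delta}\right)^6 .$$

## 4. Fronts in the chain with on-site damping

**Theorem 5.** *Let $\nu>0$ be fixed. Parts (a) and (c) of Theorem 2 hold with*

$$M(c)=U_2(D(c))+\nu c\int w_c^2 .\tag{13}$$

*The front in part (a) satisfies $u(+\infty)=\varphi^*$.*

This is also proved in Appendix B. Condition (13) makes exact the energy balance proposed in [1], where a second fitted factor was needed.

For FPU coupling, $\int w_c^2=JD^2$ with the absolute constant $J=\kappa^2\int w_1^2$. The kinetic law becomes

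$$U_2(D)+\kappa J\,\xi\sqrt\beta\,D^3=O(\beta^{-1}),\qquad V=\kappa D\sqrt\beta .$$

It has the threshold

$$\nu_{\rm cr}=\max_{\Delta_-\le D\le\Delta}\frac{-U_2(D)}{\kappa JD^3}.$$

If $\nu=\xi\sqrt\beta<\nu_{\rm cr}$, then $M$ changes sign at least twice, and at least two fronts exist for large $\beta$. If $\nu>\nu_{\rm cr}$, then $M>0$, and part (c) excludes fronts close to these solitary waves.

## Concluding remarks

In the stiff limit, the fast transition front is a solitary wave followed by a periodic wave train. Its velocity follows from (6), or from (13) with damping, without adjustable parameters.

The front theorems are asymptotic, and we give no numerical threshold for $\varepsilon$. The LJ divergence is an iterated limit; uniformity as $\Delta\to r^*$ is not claimed. The dependence on a fixed $\alpha$ lies within the remainder of (9). Dynamical stability, next-nearest-neighbour coupling and strong damping are not treated.

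## Appendix A. Proof of Theorem 1

**Step 1: a spectral lemma.** Let $m>0$ be continuous, with $m(\pm\infty)=c_0^2$. The operator $T_m=\sqrt m\,\Lambda\sqrt m$ on $L^2(\mathbb R)$ is non-negative, and it differs from $c_0^2\Lambda$ by a compact operator. Let $\lambda_0(m)\ge\lambda_1(m)\ge\dots$ be its min-max values, counted from the top. They are continuous under uniform convergence of $m$. Those above $c_0^2$ are exactly the eigenvalues above $c_0^2$, with multiplicity.

**Lemma.** *If $\lambda_0>c_0^2$, it is simple and has a positive eigenfunction $e_0$. If $\lambda_1>c_0^2$, it is also simple. Its eigenfunction $e_1$ then has exactly one zero, where it changes sign.*

*Proof.* Consider a bounded self-adjoint operator on a connected open set, whose kernel is bounded, continuous, non-negative, of finite range and positive on the diagonal. Suppose that its norm is an eigenvalue, with real eigenfunction $e$. Then $|e|$ also maximises the quadratic form, so $|e|\pm e$ solve the eigenvalue equation. The zero set of a non-negative solution is closed. It is also open, because the kernel is positive near the diagonal. Hence $e$ has a strict sign, and the eigenvalue is simple. This proves the first claim.

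For the second claim, restrict $T_m\otimes T_m$ to antisymmetric functions, viewed as functions on $\{x_1<x_2\}$. Its norm is $\lambda_0\lambda_1$, attained at $e_0(x_1)e_1(x_2)-e_1(x_1)e_0(x_2)$. Up to positive factors, its kernel is

$$\Lambda(x_1-y_1)\Lambda(x_2-y_2)-\Lambda(x_1-y_2)\Lambda(x_2-y_1).$$

The two arguments in the first product lie between those in the second and have the same sum. Since $\Lambda$ is log-concave, the kernel is non-negative. On the diagonal it equals $1-\Lambda(x_1-x_2)^2>0$.

The preceding argument now shows that $\lambda_0\lambda_1$ is simple, so $\lambda_2<\lambda_1$. It also shows that $e_1/e_0$ is strictly monotone. Orthogonality to $e_0$ gives the sign change. ∎

**Step 2: positivity and decay.** By (3), the zero set of a solitary wave is open and closed, so $R>0$.

Let $v$ be a bounded solution of $c^2v=\Lambda(mv)$, with $m$ as above. Choose $c_1\in(c_0,c)$, and $\zeta>0$ with $c_1^2\int\Lambda e^{\zeta|s|}<c^2$. Then $c^2|v|\le c_1^2\Lambda|v|+v_0$, where $v_0$ is bounded and compactly supported. Iterating gives $|v|\le Ce^{-\zeta|s|}$. This applies to $R$, with $m=q_R:=f(R)/R$, and to $R'$, with $m=f'(R)$.

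**Step 3: sliding.** Let $R,S$ be solitary waves of the same speed. Put

$$v_a=R-S(\cdot-a),\qquad m_a=\int_0^1f'\big(\tau R+(1-\tau)S(\cdot-a)\big)\,d\tau>0 .$$

Then $c^2v_a=\Lambda(m_av_a)$. If $v_a\not\equiv0$, then $\sqrt{m_a}\,v_a$ is an eigenfunction of $T_{m_a}$ with eigenvalue $c^2$. We claim that $c^2=\lambda_1(m_a)$ for large $|a|$.

The positive function $\sqrt{q_R}\,R$ is an eigenfunction of $T_{q_R}$. Hence $\lambda_1(q_R)<\lambda_0(q_R)=c^2$, and likewise for $S$. Let $\theta$ pass linearly from $0$ to $\pi/2$ across the middle third of the segment from $0$ to $a$, and be constant on either side. Put $\chi_1=\cos\theta$ and $\chi_2=\sin\theta$. As $|a|\to\infty$,

$$T_{m_a}=\chi_1T_{q_R}\chi_1+\chi_2T_{q_S(\cdot-a)}\chi_2+o(1)$$

in operator norm. Indeed, localisation multiplies the kernel by $\cos(\theta(x)-\theta(y))$, which is $1+o(1)$ for $|x-y|\le1$. On the support of each $\chi_i$, the weight $m_a$ is uniformly close to the weight shown.

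Require $\chi_1y$ and $\chi_2y$ to be orthogonal to the respective top eigenfunctions. Under these two linear conditions,

$$\langle y,T_{m_a}y\rangle\le\big(\max\{\lambda_1(q_R),\lambda_1(q_S)\}+o(1)\big)\|y\|^2 .$$

So $\lambda_2(m_a)<c^2$. Also $v_a(0)>0>v_a(a)$, so $c^2\ne\lambda_0(m_a)$. The claim follows.

Now take an unbounded interval of shifts on which $v_a\not\equiv0$. Its subset where $\lambda_1(m_a)=c^2$ is non-empty and closed. It is also open, because the inequalities $\lambda_0>c^2>\lambda_2$ persist and $c^2$ remains an eigenvalue. Hence $\lambda_1(m_a)=c^2$ throughout the interval, and each $v_a$ changes sign exactly once.

**Step 4: uniqueness and non-degeneracy.** Suppose that $v_a\not\equiv0$ for every real $a$. The direction of its single sign change is then locally constant in $a$. But the change is from $+$ to $-$ for large positive $a$, and from $-$ to $+$ for large negative $a$. This contradiction shows that $S$ is a translate of $R$. Taking $S(s)=R(-s)$ shows that $R$ is even after centring.

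Next take $S=R$. Then $v_a\not\equiv0$ for all $a>0$. Letting $a\to0$ in Step 3 gives

$$\lambda_1(f'(R))=c^2 .$$

By the Lemma this eigenvalue is simple, and $R'$ has only one zero. By Step 2, bounded solutions of the linearised equation lie in $L^2$. They are therefore multiples of $R'$.

**Step 5: continuation.** Work in the space of even continuous functions with norm $\sup e^{\zeta|s|}|v|$. The operator $c^2-\Lambda f'(R)$ is a compact perturbation of the invertible operator $c^2-c_0^2\Lambda$. It is injective, because $R'$ is odd. The implicit function theorem gives a $C^1$ branch of solutions. On this branch the negative part $R_-$ is small, and the equation gives $c^2\sup R_-\le c_1^2\sup R_-$. Thus $R_-=0$. ∎

## Appendix B. Proof of Theorems 2 and 5

Let $\nu\ge0$, and let $M$ be given by (13). Constants are uniform in $c\in I$ and in small $\varepsilon$, unless written $C_\varepsilon$. Modify $g_1$ outside $[-b',b']$ so that it is bounded and globally Lipschitz. With $w=u'$, the integrated form of (2) is

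$$c^2w-Af_\varepsilon(Aw)=p,\qquad p(s)=-\varepsilon^2\Big(\int_{-\infty}^sg(u)+\nu cu(s)\Big).\tag{B1}$$

We first solve a truncated version of (B1). We then show that the truncation is inactive.

**Step 1: the linear operator.** Put $R=R_c$, $m=f'(R)$, $\psi=w_c'$ and $L=c^2-AmA$, acting on bounded continuous functions. The operator $L$ is a compact perturbation of $c^2-c_0^2\Lambda$, and $L\psi=0$. If $Lz=0$, then $Az$ is a multiple of $R'$ by Theorem 1, so $z$ is a multiple of $\psi$.

Since $\langle\psi,Lz\rangle=0$ for all $z$, the operator

$$\tilde Lz=Lz+\langle\psi,z\rangle\psi$$

is injective. By the Fredholm alternative it is invertible.

Choose $\eta>0$ so small that $R,w_c,\psi=O(e^{-4\eta|s|})$, $R'=O(e^{-4\eta|s|})$ and $c_0^2\int\Lambda e^{4\eta|s|}<c_-^2$. Conjugating $\tilde L$ by a weight $e^{\eta s}+\tau$ changes it by $O(\eta)$ in norm, uniformly in $\tau>0$. Decrease $\eta$ if necessary and let $\tau\to0$. Then $\|z\|\le C\|\tilde Lz\|$ for bounded $z$, in both of the norms

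$$\|z\|_\infty\qquad\text{and}\qquad\|z\|_\eta=\sup e^{-\eta s}|z(s)| .$$

**Step 2: the truncated problem.** Fix $K>0$ with $K^2>2c_+^2Q$. Let $\chi$ be the nearest-point projection of $\mathbb R$ onto $[-K\varepsilon,K\varepsilon]$. The set

$$\mathcal B=\{z\text{ continuous}:\ \|z\|_\infty\le C_1\varepsilon,\ \|z\|_\eta\le C_2\varepsilon^2\}$$

is complete in $\|\cdot\|_\eta$. For $z\in\mathcal B$, put $w=w_c+z$ and $u=\int_{-\infty}^sw$. Let $s_b$ be the first point where $u=b$. Since $w_c>0$ and $D>b$, this crossing is transversal, and $s_b$ is Lipschitz in $z$ for $\|\cdot\|_\eta$. Define

$$p[z]=-\varepsilon^2\Big(\int_{-\infty}^sg_1(u)+j\,(s-s_b)_++\nu cu\Big),$$

$$N(z)=A\big[f_\varepsilon(R+Az)-f(R)-mAz\big].$$

We solve

$$\tilde Lz=N(z)+\chi(p[z]).\tag{B2}$$

In both norms, $N(0)=O(\varepsilon^2)$ and $N$ has Lipschitz constant $O(\varepsilon)$ on $\mathcal B$. In $\|\cdot\|_\eta$, we have $p[0]=O(\varepsilon^2)$, and $p$ has Lipschitz constant $O(\varepsilon^2)$. Finally, $|\chi|\le K\varepsilon$.

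Choose $C_1,C_2$ large and then $\varepsilon$ small. The map $z\mapsto\tilde L^{-1}(N(z)+\chi(p[z]))$ is then a contraction of $\mathcal B$. By Theorem 1 this map is continuous in $c$, and hence so is its fixed point.

**Step 3: selection of the speed.** Pair (B2) with $\psi$. We have $\langle\psi,N(0)\rangle=\varepsilon^2\int R'f_1(R)=0$, and

$$|N(z)-N(0)|\le C\varepsilon^4(e^{\eta s}+e^{2\eta s}),\qquad |p[z]-p[0]|\le C\varepsilon^4e^{\eta s},$$

$$|\chi(p)-p|\le|p|^3/(K\varepsilon)^2\le C\varepsilon^4e^{3\eta s}.$$

These bounds are integrable against $|\psi|$. Integration by parts gives

$$\langle\psi,p[0]\rangle=\varepsilon^2\int w_c\big(g(u_c)+\nu cw_c\big)=\varepsilon^2M(c).$$

Therefore

$$\langle\psi,\psi\rangle\langle\psi,z\rangle=\varepsilon^2M(c)+O(\varepsilon^4).\tag{B3}$$

By the intermediate value theorem, $\langle\psi,z\rangle=0$ for some $c\in I$. Fix this speed. Then (4) holds, and

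$$c^2w-Af_\varepsilon(Aw)=P,\qquad P:=\chi(p[z]).$$

**Step 4: removal of the truncation.** Define $s_\varepsilon$ by $e^{\eta s_\varepsilon}=\varepsilon^{-1/2}$. For $s\le s_\varepsilon$, the quantities $p$, $z$ and $u-u_c$ are $O(\varepsilon^{3/2})$. On this half-line the truncation is thus inactive, $|u|<b'$, and $u$ crosses $b$ exactly once.

Put $\mu=c^2-c_0^2$ and $r=Aw$. Then

$$(c^2-c_0^2\Lambda)w=P+A[f_\varepsilon(r)-c_0^2r].\tag{B4}$$

The last term is $O(\varepsilon^2+e^{-4\eta|s|})$, and $P$ has Lipschitz constant $O(\varepsilon^2)$. By the Neumann series, $(c^2-c_0^2\Lambda)^{-1}$ is convolution with a positive measure of mass $1/\mu$ that integrates $e^{4\eta|s|}$. Hence

$$w(t)=P(s)/\mu+O(\varepsilon^2)\qquad\text{for } s\ge s_\varepsilon,\ |t-s|\le2 .$$

With $F_\varepsilon=\int_0^rf_\varepsilon$, define

$$E(s)=\frac{c^2w(s)^2}2+F_\varepsilon\big(r(s+\tfrac12)\big)-\int_s^{s+1}f_\varepsilon\big(r(t-\tfrac12)\big)w(t)\,dt+\varepsilon^2U_2(u(s)).\tag{B5}$$

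We have $E(-\infty)=0$. Differentiation gives $E'=-\varepsilon^2\nu cw^2$ wherever (2) holds. For $s\ge s_\varepsilon$, the estimate of $w$ yields

$$E=\frac{P^2}{2\mu}+\varepsilon^2U_2(u)+O(\varepsilon^3).\tag{B6}$$

Suppose there is a first point $s>s_\varepsilon$ at which $|p|=K\varepsilon$ or $u\in\{b,b'\}$. Equation (2) holds up to this point, so $E\le0$ there. By (B6),

$$U_2(u)\le C\varepsilon,\qquad p^2\le2\mu\varepsilon^2(Q+C\varepsilon).$$

For small $\varepsilon$ this excludes each alternative. Thus $u$ solves (2) on the whole line, and part (a) is proved.

**Step 5: the tail for $\nu>0$.** The energy is bounded, so $\int w^2<\infty$. By (2), $w$ is Lipschitz, so $w\to0$ at $+\infty$. Then $p\to0$ by (B1). Since $p'$ is uniformly continuous on the tail, $p'\to0$, and hence $g(u)\to0$. The bound $U_2(u)\le C\varepsilon$ keeps $u$ away from $b$. Therefore $u\to\varphi^*$.

**Step 6: the tail for $\nu=0$.** Now $E\equiv0$. For $s\ge s_\varepsilon$, the variables $\tau=\varepsilon s$ and $y=p/\varepsilon$ satisfy

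$$u_\tau=y/\mu+O(\varepsilon),\qquad y_\tau=-g(u),\qquad y^2/(2\mu)+U_2(u)=O(\varepsilon).$$

The limiting planar system has a periodic orbit of zero energy, with turning points $\Delta_-$ and $\Delta$. The last relation keeps $(u,y)$ within $O(\varepsilon)$ of this orbit. By Gronwall's inequality, applied over each revolution, $u$ crosses $\varphi^*$ upwards at points $s_k\to\infty$, whose gaps $\ell_k=s_{k+1}-s_k$ satisfy (5). Within any fixed distance of $s_k$,

$$w=\bar w+O(\varepsilon^2),\qquad\bar w=\varepsilon\sqrt{2Q/\mu}.$$

For any function $x$, write $\tilde x(s)=x(s+s_{k+1})-x(s+s_k)$. Put $a=\tilde p(0)$, and use the norm $\|x\|_*=\sup e^{-\eta|s|}|x|$. Since $\tilde u(0)=0$, we have $\|\tilde u\|_*\le\|\tilde w\|_*/\eta$.

On $s+s_k\ge s_\varepsilon$, both shifts of $u$ lie in $(b,b')$, where $g$ is Lipschitz, and both strains are $O(\varepsilon)$. A bounded function supported in the remaining half-line has norm at most $C_\varepsilon e^{-\eta s_k}$. Hence

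$$\|\tilde p-a\|_*\le C\varepsilon^2\|\tilde w\|_*+C_\varepsilon e^{-\eta s_k}.$$

Subtracting the two shifts of (B4) now gives $\|\tilde w-a/\mu\|_*\le C\varepsilon\|\tilde w\|_*+C_\varepsilon e^{-\eta s_k}$. Consequently

$$\|\tilde w-a/\mu\|_*\le C\varepsilon|a|+C_\varepsilon e^{-\eta s_k}.$$

Insert this in $E(s_{k+1})-E(s_k)=0$. The on-site terms cancel, and the other three terms of (B5) give

$$\Big|(c^2+c_0^2-2c_0^2)\,\bar w\,\frac a\mu\Big|=\bar w|a|\le C\varepsilon^2|a|+C_\varepsilon e^{-\eta s_k}.$$

Since $\bar w$ is of order $\varepsilon$, both $|a|$ and $\|\tilde w\|_*$ are at most $C_\varepsilon e^{-\eta s_k}$.

The shifts $u(\cdot+s_k)$ therefore converge geometrically, in $C^1$ on compact sets, to a solution of (2). Transversality of the crossings gives $|\ell_{k+1}-\ell_k|\le C_\varepsilon e^{-\eta s_k}$. So $\ell_k$ converges to some $\ell$, and $s_k-k\ell$ converges, both geometrically. The limit solution is $\ell$-periodic, and $u$ approaches a translate of it exponentially. This proves part (b).

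**Step 7: the converse.** Let $u$ be as in part (c). A shift of size $O(\delta_0)$ makes $z=u'-w_c$ orthogonal to $\psi$. Then $\tilde Lz=N(z)+p$, with $p$ given by (B1). Since $|g(u)|\le C|u|$,

$$\|z\|_\eta\le C(\delta_0+\varepsilon^2)\|z\|_\eta+C\varepsilon^2 .$$

For small $\delta_0$ this gives $\|z\|_\eta\le C\varepsilon^2$. The set of $t\le s$ at which $u$ and $u_c$ lie on different sides of $b$ then has measure at most $C\varepsilon^2e^{\eta s}$. So $|p-p[0]|\le C\varepsilon^4e^{\eta s}$, and (B3) holds with zero left side. Thus $M(c)=O(\varepsilon^2)$. ∎

## Appendix C. The constant $\kappa$

Consider bounded even probability densities that are non-increasing on $s>0$. They are preserved by the map

$$\Phi\rho=\frac{\Lambda(\rho^3)}{\int\rho^3}.$$

A fixed point is a solitary wave for $f=r^3$, with $D=1$ and $c^2=\int\rho^3$. Its speed is therefore $\kappa$. A similar iteration was used numerically in [18]. Here we prove monotone convergence from both sides.

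**An invariant order.** Write $\rho\prec\hat\rho$ if $\hat\rho(x)\rho(y)\ge\hat\rho(y)\rho(x)$ for $0\le x<y$. In that case $\hat\rho-\rho$ changes sign at most once on $s>0$, from $+$ to $-$, and has zero integral. Hence

$$\int_0^x\rho\le\int_0^x\hat\rho,\qquad\int\rho^3\le\int\hat\rho^3 .$$

The second inequality follows by integrating $\hat\rho-\rho$ against the non-increasing weight $\hat\rho^2+\hat\rho\rho+\rho^2$.

Cubing preserves the order. On even functions, $\Lambda$ acts through the kernel $H(x,y)=\Lambda(x-y)+\Lambda(x+y)$, with $x,y\ge0$. This kernel is positive exactly when $|x-y|<1$. As $x$ increases in that strip, $\partial_y\ln H$ takes the following values in order, some ranges possibly being empty:

- $-1/(1-y)$, for $x<\min(y,1-y)$;
- $0$, for $y<x<1-y$, or $-1/(1+x-y)$, for $1-y<x<y$;
- $1/(1-x+y)$, for $x>\max(y,1-y)$.

So $\partial_y\ln H$ is non-decreasing in $x$. It follows that $\det[H(x_i,y_k)]\ge0$ for $x_1<x_2$ and $y_1<y_2$: if the off-diagonal product is positive, the whole rectangle lies in the strip. By the Cauchy-Binet formula, $\Lambda$ preserves the order, and hence so does $\Phi$. Taking $y_1=0$ also shows that $\Lambda h\prec\Lambda$ for every even density $h$.

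**Two monotone sequences.** Put $h_0=\operatorname{sech}^22s$ and

$$\rho_0^-=\Lambda h_0,\qquad\rho_0^+=\Lambda,\qquad\rho_{n+1}^\pm=\Phi\rho_n^\pm .$$

By (7), $\rho_0^-=\frac14\ln(1+x)$ with $x=h_0\sinh^22$. The function $\ln^3(1+x)/x$ increases as long as $t=\ln(1+x)$ satisfies $t\le3(1-e^{-t})$. By concavity it suffices to check the endpoint, where $2\ln\cosh2<2.66<3\tanh^22$. Thus $h_0\prec(\rho_0^-)^3$, which gives $\rho_0^-\prec\rho_1^-$. By induction,

$$\rho_n^-\prec\rho_{n+1}^-,\qquad\rho_n^-\prec\rho_n^+,\qquad\rho_{n+1}^+\prec\rho_n^+ .$$

Both sequences are bounded by $1$, 1-Lipschitz and tight, and their distribution functions on $s>0$ are monotone in $n$. They therefore converge, uniformly and in $L^1$, to fixed points of $\Phi$. By Theorem 1 and scaling, the two limits coincide. Hence

$$\int(\rho_n^-)^3\ \uparrow\ \kappa^2,\qquad\int(\rho_n^+)^3\ \downarrow\ \kappa^2 .$$

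**The first bounds.** We have $\int\rho_0^-h_0=\int(Ah_0)^2=\coth2-\frac12$ and $\int h_0^{3/2}=\pi/4$. Hölder's inequality gives

$$\kappa^2\ge\frac{16}{\pi^2}\big(\coth2-\tfrac12\big)^3>0.251 .$$

The density $\rho_1^+$ equals $1-s+s^5/10-(1-s)^5/5$ on $[0,1]$, equals $(2-s)^5/10$ on $[1,2]$, and vanishes for $s>2$. Integrating its cube gives $\kappa^2<0.3733$. This proves (10).
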